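\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\title[Half of Nakano positivity]
{Half of Nakano positivity implies positivity of the Chern forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Let $E$ be a Hermitian holomorphic vector bundle of rank $r$. We prove
that all Chern forms of $E$ are weakly positive as soon as its curvature
is positive on tensors of rank at most $\lceil r/2\rceil$. The same
conclusion holds in every rank if $E$ is Griffiths positive and is Nakano
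positive along one hyperplane of each fiber. The proof is a Kac--Rice
formula for Gaussian matrices with indefinite covariance. As an
application, a K\"ahler fourfold with strongly negative curvature has
positive Gauss--Bonnet integrand. We also show that Griffiths' conjecture
on Chern--Weil forms fails for the tangent bundle of a K\"ahler metric of
positive sectional curvature.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Curvature hypotheses and the main theorem}

Consider a Hermitian holomorphic vector bundle $(E,h)$ of rank $r$ over
an $n$-dimensional complex manifold $X$, with Chern curvature $R_h$. At a
point $x$, choose an orthonormal basis $(e_a)$ of $E_x$ and write
\begin{equation}\label{eq:curvature}
 \Omega_{ab}\coloneqq\Bigl\langle\frac{i}{2\pi}R_he_a,e_b\Bigr\rangle_h
 =\sum_{j,l}c_{aj,bl}\;i\,dz_j\wedge d\bar z_l .
\end{equation}
The Nakano form on $E_x\otimes T_x^{1,0}X$ and the dual Nakano form on
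$E_x^*\otimes T_x^{1,0}X$ are
\[
 N(\tau)=\sum c_{aj,bl}\,\tau_{aj}\overline{\tau_{bl}},
 \qquad
 N'(\tau)=\sum c_{bj,al}\,\tau_{aj}\overline{\tau_{bl}} .
\]
Following Demailly \cite[Definition~VII.6.5]{Demailly}, we call $(E,h)$
\emph{$m$-positive} if $N(\tau)>0$ for every nonzero tensor of rank at
most $m$. For $m=1$ this is Griffiths positivity, and for
$m\geq\min\{r,n\}$ it is Nakano positivity. We say that $(E,h)$ is
\emph{Nakano positive along} a subspace $S\subset E_x$ if $N$ is positive
definite on $S\otimes T_x^{1,0}X$.

For a partition $\lambda$ with at most $r$ parts, let $s_\lambda(E,h)$ be
the Schur form of the matrix $\Omega$, indexed so that $s_{(1^k)}=c_k$. A
real $(k,k)$-form is \emph{weakly positive} if it restricts to a positive
volume form on every complex $k$-plane. In top degree this is ordinary
positivity.

Fulton and Lazarsfeld \cite{FL} showed that the Schur classes of an ample
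bundle are numerically positive. Griffiths \cite[p.~247]{Griffiths} had
conjectured the pointwise counterpart for Griffiths-positive metrics. Du
\cite{Du} disproved the conjecture, even in its weak form: in every rank
$r\geq9$, the top Chern form of such a metric can be negative. On the
other hand, Finski \cite{Finski} proved that the conclusion holds under
Nakano positivity. This leaves the question of how much curvature
positivity the conclusion requires. Our main theorem shows that half of
Demailly's scale is enough for the Chern forms.

\begin{theorem}\label{thm:main}
Let $m\geq1$, and let $(E,h)$ be an $m$-positive bundle of rank $r$ on a
complex manifold of dimension $n$.
\begin{enumerate}
\item[(i)] Every Schur form $s_\lambda(E,h)$ with
$|\lambda|\leq\min\{2m,n\}$ is weakly positive.
\item[(ii)] Suppose that each fiber of $E$ contains a subspace of
codimension at most $m$ along which $(E,h)$ is Nakano positive. This
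holds automatically when $r\leq2m$. Then $c_k(E,h)$ is weakly positive
for every $k\leq\min\{r,n\}$.
\end{enumerate}
The same conclusions hold if the hypotheses are imposed on $N'$ in place
of $N$, with subspaces of $E_x^*$ in \textup{(ii)}.
\end{theorem}

By (i), the weak form of Griffiths' conjecture is true for $m$-positive
bundles of any rank on manifolds of dimension at most $2m$. For $m=1$,
part (ii) applies to Griffiths-positive bundles of any rank: Nakano
positivity along a single hyperplane of each fiber forces all Chern forms
to be weakly positive. Theorem~\ref{thm:schur} contains both parts and
covers further Schur forms.

For a K\"ahler metric, strong negativity in the sense of Siu \cite{Siu}
is the same as $2$-positivity of the cotangent bundle. This gives the
following consequence.

\begin{corollary}\label{cor:siu}
On a K\"ahler manifold of dimension $n$ with strongly negative curvature,
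all Schur forms of the cotangent bundle of degree at most $\min\{4,n\}$
are weakly positive. If $n=4$, the Gauss--Bonnet integrand is positive at
every point.
\end{corollary}

One might hope that the K\"ahler symmetries, together with a sign on the
sectional curvature, rescue Griffiths' conjecture for tangent bundles.
Starting from Du's example, we show that they do not.

\begin{theorem}\label{thm:kahler}
For every $n\geq19$, there is a K\"ahler metric $g$ of positive sectional
curvature on $\mathbb P^n$ such that the top-degree Schur form
$s_{(n-9,1^9)}(T\mathbb P^n,g)$ is negative on a nonempty open set.
\end{theorem}

Under Griffiths positivity alone, the sign of $c_2$ was determined by
Griffiths \cite{Griffiths} in rank two and by Fagioli \cite{Fagioli} in
general. Theorem~\ref{thm:main}(i) with $m=1$ recovers these results. Wan
\cite{Wan2026} treated $c_3$, and Guler \cite{Guler} treated the signed
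Segre forms. Among results under stronger hypotheses, the theorems of
Bott and Chern \cite{BottChern}, Li \cite{Li}, and Finski \cite{Finski}
require $N$ or $N'$ to be nonnegative on all tensors. Those of Wan
\cite{Wan2024} concern subclasses of the decomposably positive bundles,
whose curvature is the sum of a Nakano and a dual Nakano semipositive
tensor.

Theorem~\ref{thm:main}(ii) reaches beyond the decomposable class in every
rank $r\geq3$. With indices taken modulo $r$, consider
\[
 N(\tau)=(r-1)\sum_{a}|\tau_{aa}|^2+\sum_a|\tau_{a,a+1}|^2
 -\Bigl|\sum_a\tau_{aa}\Bigr|^2 .
\]
This is the form of the positive indecomposable map of Choi \cite{Choi}
and of Tanahashi and Tomiyama \cite{TT}. By the Cauchy--Schwarz
inequality, it is nonnegative on tensors whose last row vanishes. Hence
$N+\varepsilon\|\cdot\|^2$ satisfies the hypotheses of (ii) with $m=1$.
It remains indecomposable for small $\varepsilon>0$, because the
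decomposable cone is closed.

We do not determine the smallest rank of a Griffiths-positive
counterexample, a question raised in \cite{Du}. In particular, we do not
decide whether $c_4$ is weakly positive under Griffiths positivity alone;
see also \cite[Question~6.1]{Chen}. Theorem~\ref{thm:main} proves this
under $2$-positivity, and Section~\ref{sec:four} describes an obstacle to
the remaining case. We also do not claim that the bound $2m$ is optimal.
For $m=1$ it is not, by Wan's theorem.

\subsection{Reformulation and proof strategy}

When $r=n$, the top Chern form at a point is $\E|\det K|^2$ times a
positive volume form. Here $K=(K_{aj})$ is a formal complex Gaussian
matrix with covariance
\[
 \E\bigl[K_{aj}\overline{K_{bl}}\bigr]=c_{aj,bl},
\]
and higher moments are defined by Wick's rule. If $N\geq0$, then $K$ is
an actual random matrix and the sign is evident. This is the
probabilistic form of the argument of Bott and Chern, and it appears in
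the work of Gurvits \cite{Gurvits} on the quantum permanent. Du's
Gaussian formula in \cite{Du} is different: it uses a standard Gaussian
matrix and places the curvature in the integrand.

In general the covariance is indefinite, and $\E$ is not integration
against a positive measure. The hypothesis of $m$-positivity says that
any $m$ rows of $K$ are jointly Gaussian in the ordinary sense, and so
are any $m$ columns, in every choice of bases. We use these two facts
together.

Suppose that the first $s$ rows are jointly Gaussian, and put $q=n-s$.
Their kernel is a random $q$-plane $Q$. The Kac--Rice method \cite{AW}
expresses $\E|\det K|^2$ as an integral over $Q$ of conditional moments.
After conditioning, $K$ is block triangular, with diagonal blocks $A$ and
$D$ of sizes $s$ and $q$. The entries on which we condition lie both in
the first $s$ rows and in the $q$ columns spanning $Q$. If $q\leq m$,
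it follows that each of $A$ and $D$ has positive definite conditional
covariance, although their joint covariance may still be indefinite.

The second ingredient handles this last difficulty. For homogeneous
polynomials $f$ and $g$,
\begin{equation}\label{eq:intro-product}
 \E|f(A)g(D)|^2\geq\E|f(A)|^2\;\E|g(D)|^2,
\end{equation}
whatever the cross-covariance of $A$ and $D$. When the joint covariance
is positive semidefinite, this is Bombieri's inequality \cite{BBEM}. Our
proof follows the sum-of-squares identity of Newman and Shapiro
\cite{NS} and Reznick \cite{Reznick}. The point is that this identity
needs only the two marginal covariances to be positive.

\subsection{Organization of the paper}

Section~\ref{sec:moments} proves \eqref{eq:intro-product} and the
Kac--Rice formula, and deduces the positivity of $\E|\det K|^2$.
Section~\ref{sec:geometry} passes to Schur forms and proves the three
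results stated above. Section~\ref{sec:four} concerns rank four.

\section{Indefinite Gaussian moments and top Chern forms}
\label{sec:moments}

Let $C=(C_{\mu\nu})$ be a Hermitian matrix of any signature. For a
polynomial $P$ in independent variables $w_\mu,\bar w_\nu$, put
\[
 \E_C[P]\coloneqq\bigl(e^{\Delta_C}P\bigr)(0),
 \qquad
 \Delta_C\coloneqq\sum_{\mu,\nu}C_{\mu\nu}
 \frac{\partial^2}{\partial w_\mu\,\partial\bar w_\nu}.
\]
By a linear form we always mean a complex-linear combination of the
$w_\mu$. The pairing $(\ell,\ell')\coloneqq\E_C[\ell\,\overline{\ell'}]$
is a Hermitian form on the space of linear forms. Gram matrices and
orthogonality refer to this pairing.

\begin{lemma}\label{lem:wick}
Let $\ell=(\ell_1,\ldots,\ell_p)$ be linear forms with Gram matrix $G$.
\begin{enumerate}
\item[(i)] For every polynomial $P$, one has
$\E_C[P(\ell,\bar\ell)]=\E_G[P]$.
\item[(ii)] If $G$ is positive definite, then $\E_G$ is integration
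against the density $\pi^{-p}(\det G)^{-1}e^{-w^*G^{-1}w}$ on $\C^p$.
\item[(iii)] If $\ell'$ is a second family, orthogonal to $\ell$, then
\[
 \E_C[P(\ell,\bar\ell)P'(\ell',\bar\ell')]
 =\E_C[P(\ell,\bar\ell)]\;\E_C[P'(\ell',\bar\ell')].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\E_C$ is determined by the identity of formal power
series
\begin{equation}\label{eq:generating}
 \E_C\bigl[\exp(\xi^{\mathsf T}w+\eta^{\mathsf T}\bar w)\bigr]
 =\exp(\xi^{\mathsf T}C\eta).
\end{equation}
Substitution gives
$\E_C[\exp(\xi^{\mathsf T}\ell+\eta^{\mathsf T}\bar\ell)]
=\exp(\xi^{\mathsf T}G\eta)$, which proves (i). The density in (ii) has
this same generating function. For a block diagonal Gram matrix the
generating function factors, which proves (iii).
\end{proof}

Now let $C=(c_{aj,bl})$ be indexed by pairs in $\{1,\ldots,k\}^2$. We
regard it as the Hermitian form
$C(\tau)=\sum c_{aj,bl}\tau_{aj}\overline{\tau_{bl}}$ on $V\otimes U$,
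where $V=U=\C^k$. Arrange the variables in a square matrix $K=(K_{aj})$.
The linear form $K(\tau)\coloneqq\sum\tau_{aj}K_{aj}$ then satisfies
$(K(\tau),K(\tau))=C(\tau)$. Define
\[
 F(C)\coloneqq\E_C|\det K|^2,
 \qquad dV_k\coloneqq\bigwedge_{j=1}^k(i\,dz_j\wedge d\bar z_j).
\]
By Lemma~\ref{lem:wick}(i), a change of basis in $V$ or $U$ multiplies
$F(C)$ by a positive number.

\begin{lemma}\label{lem:determinant}
If $\Omega_{ab}=\sum_{j,l}c_{aj,bl}\,i\,dz_j\wedge d\bar z_l$ on $\C^k$,
then $\det(\Omega_{ab})_{a,b=1}^k=F(C)\,dV_k$.
\end{lemma}

\begin{proof}
Comparing coefficients in \eqref{eq:generating} gives Wick's rule, and
hence
\[
 F(C)=\sum_{\rho,\kappa,\sigma\in S_k}
 \operatorname{sgn}(\rho\kappa)
 \prod_{a=1}^k c_{a\rho(a),\,\sigma(a)\kappa(\sigma(a))}.
\]
With $\eta=\kappa\sigma$, this becomes
\[
 F(C)=\sum_{\sigma,\rho,\eta\in S_k}\operatorname{sgn}(\sigma\rho\eta)
 \prod_{a=1}^k c_{a\rho(a),\,\sigma(a)\eta(a)}.
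\]
The same sum arises on expanding $\det(\Omega_{ab})$, since
$\bigwedge_a(i\,dz_{\rho(a)}\wedge d\bar z_{\eta(a)})
=\operatorname{sgn}(\rho\eta)\,dV_k$.
\end{proof}

We next prove the product inequality. No relation between the two
families of linear forms is assumed.

\begin{lemma}\label{lem:product}
Let $A=(A_1,\ldots,A_p)$ and $D=(D_1,\ldots,D_{p'})$ be families of
linear forms, each with positive definite Gram matrix. For homogeneous
holomorphic polynomials $f$ on $\C^p$ and $g$ on $\C^{p'}$,
\[
 \E_C|f(A)g(D)|^2\geq\E_C|f(A)|^2\;\E_C|g(D)|^2 .
\]
The right side is positive if $f$ and $g$ are nonzero.
\end{lemma}

\begin{proof}
Write the Gram matrix of $(A,D)$ as
\[
 G=\begin{pmatrix}G_1&M\\M^*&G_2\end{pmatrix},\qquad G_1>0,\quad G_2>0.
\]
By Lemma~\ref{lem:wick}(i), the left side is $\E_G|f(a)g(d)|^2$, where
$a$ and $d$ are independent variables. We have
$\Delta_G=\Delta_{G_1\oplus G_2}+\Gamma+\overline\Gamma$, with the
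commuting operators
\[
 \Gamma\coloneqq\sum_{\mu,\nu}M_{\mu\nu}
 \frac{\partial^2}{\partial a_\mu\,\partial\bar d_\nu},
 \qquad
 \overline\Gamma\coloneqq\sum_{\mu,\nu}\overline{M_{\mu\nu}}
 \frac{\partial^2}{\partial\bar a_\mu\,\partial d_\nu}.
\]
Set $u\coloneqq f(a)\overline{g(d)}$, so that $|f(a)g(d)|^2=u\bar u$. The
polynomial $u$ involves only $a,\bar d$, and $\bar u$ involves only
$\bar a,d$. Thus $\Gamma$ differentiates only the first factor and
$\overline\Gamma$ only the second. It follows that
$e^{\Gamma+\overline\Gamma}(u\bar u)=|e^\Gamma u|^2$, and therefore
\[
 \E_G|f(a)g(d)|^2=\E_{G_1\oplus G_2}|e^\Gamma u|^2 .
\]
The functional on the right is integration against a Gaussian probability
measure, which is invariant under $a\mapsto e^{i\theta}a$. Since
$\Gamma^ju$ is holomorphic and homogeneous of degree $\deg f-j$ in $a$,
the polynomials $\Gamma^ju$ are mutually orthogonal. Hence
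\begin{equation}\label{eq:squares}
 \E_C|f(A)g(D)|^2
 =\sum_{j\geq0}\frac1{(j!)^2}\,\E_{G_1\oplus G_2}|\Gamma^ju|^2 .
\end{equation}
All terms are nonnegative, and the term $j=0$ is
$\E_{G_1}|f|^2\,\E_{G_2}|g|^2$. The last assertion follows from
Lemma~\ref{lem:wick}(ii).
\end{proof}

To factor the determinant, let $k=s+q$ with $s,q\geq1$ and write
\[
 K=\begin{pmatrix}A&B\\A'&B'\end{pmatrix},
\]
where $A$ is $s\times s$ and $B'$ is $q\times q$. Assume that the entries
of $(A\ B)$ have positive definite Gram matrix. For
$Z\in M_{s,q}(\C)$, define $B_Z$ and $D_Z$ by
\begin{equation}\label{eq:column}
 K\begin{pmatrix}I_s&Z\\0&I_q\end{pmatrix}
 =\begin{pmatrix}A&B_Z\\A'&D_Z\end{pmatrix},
 \qquad B_Z=AZ+B,\quad D_Z=A'Z+B'.
\end{equation}
The entries of $(A\ B_Z)$ form another basis of the span of the entries
of $(A\ B)$. In particular, the Gram matrix $\Sigma_Z$ of the entries of
$B_Z$ is positive definite. Let $H_Z$ be the span of these entries. The
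space of all linear forms is then $H_Z\oplus H_Z^\perp$. Let $\Pi_Z$ be
the projection onto the second summand, applied entrywise to matrices,
and set
\[
 \widehat A_Z\coloneqq\Pi_ZA,\qquad \widehat D_Z\coloneqq\Pi_ZD_Z .
\]
For an ordinary Gaussian matrix, applying $\Pi_Z$ amounts to conditioning
on $B_Z=0$.

\begin{proposition}\label{prop:kac-rice}
With this notation, and with $dZ$ denoting Lebesgue measure,
\begin{equation}\label{eq:kac-rice}
 F(C)=\int_{M_{s,q}(\C)}
 \frac{\E_C\bigl|(\det\widehat A_Z)^{q+1}\det\widehat D_Z\bigr|^2}
      {\pi^{sq}\det\Sigma_Z}\,dZ .
\end{equation}
The integral converges absolutely.
\end{proposition}

\begin{proof}
Let $H$ be the span of the entries of $(A\ B)$. The pairing is positive
definite on $H$, so we can write
\[
 (A'\ B')=L(A,B)+Y,
\]
where $L$ is a complex-linear map and the entries of $Y$ are orthogonal
to $H$. For numerical matrices $a\in M_{s,s}(\C)$ and $b\in M_{s,q}(\C)$,
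put
\[
 \psi(a,b)\coloneqq\E_C\left|\det
 \begin{pmatrix}(a\ \ b)\\L(a,b)+Y\end{pmatrix}\right|^2 .
\]
This is a polynomial in the entries of $a,b$ and their conjugates; it
need not be nonnegative. Let $\gamma$ be the Gaussian density of $(A,B)$.
Lemma~\ref{lem:wick} gives
\[
 F(C)=\iint\psi(a,b)\,\gamma(a,b)\,db\,da ,
\]
and this integral converges absolutely. For invertible $a$, the
substitution $b=-aZ$ has real Jacobian $|\det a|^{2q}$. Singular matrices
form a null set, so Fubini's theorem yields the absolutely convergent
integral
\begin{equation}\label{eq:substitution}
 F(C)=\int\left(\int|\det a|^{2q}\,\psi(a,-aZ)\,\gamma(a,-aZ)\,da\right)dZ .
\end{equation}

Fix $Z$. The entries of $A-\widehat A_Z$ are linear combinations of those
of $B_Z$. Hence the linear changes of variables
\[
 (A,B)\longmapsto(A,B_Z)\longmapsto(\widehat A_Z,B_Z)
\]
both have determinant one, and their composite sends $(a,-aZ)$ to
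$(a,0)$. The families $\widehat A_Z$ and $B_Z$ are orthogonal. If
$\gamma_Z$ denotes the Gaussian density of $\widehat A_Z$, we obtain
\[
 \gamma(a,-aZ)=\frac{\gamma_Z(a)}{\pi^{sq}\det\Sigma_Z}.
\]
Moreover, $\Pi_ZB_Z=0$ and $\Pi_ZY=Y$, so
\[
 \Pi_ZK=\begin{pmatrix}(\widehat A_Z\ \ {-\widehat A_ZZ})\\
 L(\widehat A_Z,-\widehat A_ZZ)+Y\end{pmatrix}.
\]
The entries of $\widehat A_Z$ belong to $H$ and are orthogonal to those
of $Y$. By Lemma~\ref{lem:wick}, the inner integral in
\eqref{eq:substitution} therefore equals
\[
 \frac{\E_C\bigl[|\det\widehat A_Z|^{2q}\,|\det\Pi_ZK|^2\bigr]}
      {\pi^{sq}\det\Sigma_Z}.
\]
Finally, applying $\Pi_Z$ to \eqref{eq:column} makes the upper right
block vanish. Thus
$\det\Pi_ZK=\det\widehat A_Z\,\det\widehat D_Z$, which proves
\eqref{eq:kac-rice}.
\end{proof}

As a check on the constants, take $k=2$ and $C=I$. Then $\widehat A_Z$
has variance $(1+|Z|^2)^{-1}$, while $B_Z$ and $\widehat D_Z$ have
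variance $1+|Z|^2$. The right side of \eqref{eq:kac-rice} is
$\int_\C2\pi^{-1}(1+|Z|^2)^{-2}\,dZ=2$, as expected.

We can now prove the pointwise statement behind Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:algebraic}
Let $\dim V=\dim U=k$, and let $C$ be a Hermitian form on $V\otimes U$
which is positive on nonzero tensors of rank at most $m$. Suppose that
$C$ is positive definite on $V'\otimes U$ for some subspace
$V'\subset V$ of codimension at most $m$. Then $F(C)>0$.
\end{theorem}

\begin{proof}
Put $s=\dim V'$ and $q=k-s\leq m$. If $s=0$ or $q=0$, then $C$ is
positive definite and Lemma~\ref{lem:wick}(ii) applies. Otherwise, choose
a basis $(e_a)$ of $V$ whose first $s$ vectors span $V'$. The hypothesis
of Proposition~\ref{prop:kac-rice} then holds.

Fix $Z$. The entries of $(A,B_Z)$ have positive definite Gram matrix.
Subtracting from the entries of $A$ their projections on $H_Z$ shows that
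the entries of $\widehat A_Z$ also have positive definite Gram matrix.

Let $y_1,\ldots,y_q\in U$ be the columns of
$\begin{psmallmatrix}Z\\I_q\end{psmallmatrix}$, and let $Q$ be their
span. The entries of $B_Z$ and $D_Z$ together are the linear forms
$K(e_a\otimes y_l)$, for $1\leq a\leq k$ and $1\leq l\leq q$. The tensors
$e_a\otimes y_l$ are a basis of $V\otimes Q$, and every element of
$V\otimes Q$ has rank at most $q\leq m$. Hence the entries of $(B_Z,D_Z)$
have positive definite Gram matrix, and so do the entries of
$\widehat D_Z$.

Lemma~\ref{lem:product}, with $f=\det^{q+1}$ and $g=\det$, now shows that
the integrand in \eqref{eq:kac-rice} is positive for every $Z$.
\end{proof}

\section{Schur forms and K\"ahler metrics}\label{sec:geometry}

Let $\lambda$ be a partition with at most $r$ parts, and let
$\mu_1\geq\mu_2\geq\cdots$ be the lengths of the columns of its Young
diagram. For an $r\times r$ matrix $M$, denote by $\delta_j(M)$ the
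leading principal minor of size $j$, and put
\[
 \delta^\lambda(M)\coloneqq\prod_\alpha\delta_{\mu_\alpha}(M).
\]
Let $\pi_\lambda$ be the irreducible polynomial representation of
$GL_r(\C)$ with highest weight $\lambda$, equipped with a
$U(r)$-invariant inner product. It is generated by the highest weight
vector $v=\bigotimes_\alpha(e_1\wedge\cdots\wedge e_{\mu_\alpha})$, and
$\langle\pi_\lambda(M)v,v\rangle=\delta^\lambda(M)$. Since
$s_\lambda(M)=\tr\pi_\lambda(M)$, Schur's lemma gives the classical
formula
\begin{equation}\label{eq:average}
 s_\lambda(M)=\dim\pi_\lambda\int_{U(r)}\delta^\lambda(uMu^*)\,du,
\end{equation}
where $du$ is the Haar probability measure. This is a polynomial
identity, so it remains valid when the entries of $M$ are $(1,1)$-forms.

\begin{theorem}\label{thm:schur}
Suppose that $(E,h)$ is $m$-positive at $x$ and is Nakano positive along
a subspace $S\subset E_x$ of codimension $d$; the case $S=0$ is allowed.
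If $|\lambda|\leq n$ and
\begin{equation}\label{eq:boxes}
 \sum_\alpha\min\bigl\{d,\max\{\mu_\alpha-m,0\}\bigr\}\leq m,
\end{equation}
then $s_\lambda(E,h)$ is weakly positive at $x$.
\end{theorem}

\begin{proof}
Put $k=|\lambda|$, and fix a complex $k$-plane $U\subset T_x^{1,0}X$.
Each matrix $u\Omega u^*$ is the matrix \eqref{eq:curvature} in some
orthonormal basis. By \eqref{eq:average}, it suffices to show that
$\delta^\lambda(\Omega)$ is a positive volume form on $U$ for every
orthonormal basis $(e_a)$.

Let $V_\alpha$ be the span of $e_1,\ldots,e_{\mu_\alpha}$. The external
direct sum $V=\bigoplus_\alpha V_\alpha$ has dimension $k$. On
$V\otimes U=\bigoplus_\alpha(V_\alpha\otimes U)$, define
\[
 C\bigl((\tau_\alpha)_\alpha\bigr)\coloneqq\sum_\alpha N(\tau_\alpha).
\]
The matrix of $(1,1)$-forms associated with $C$ is block diagonal, and
its determinant is $\delta^\lambda(\Omega)|_U$. By
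Lemma~\ref{lem:determinant}, we must prove that $F(C)>0$.

If $\tau\in V\otimes U$ has rank at most $m$, so does each component
$\tau_\alpha$. Thus $C$ is positive on nonzero tensors of rank at most
$m$. The bundle is Nakano positive along $V_\alpha\cap S$, which has
codimension at most $d$ in $V_\alpha$. It is also Nakano positive along
any subspace of $V_\alpha$ of dimension $\min\{\mu_\alpha,m\}$. Let
$V'_\alpha$ be whichever of these two subspaces has larger dimension, and
set $V'=\bigoplus_\alpha V'_\alpha$. Then $C$ is positive definite on
$V'\otimes U$, and \eqref{eq:boxes} shows that $V'$ has codimension at
most $m$. Theorem~\ref{thm:algebraic} gives $F(C)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take $S=0$. If $|\lambda|\leq2m$, at most one column of
$\lambda$ is longer than $m$, and its length is at most $2m$. Hence
\eqref{eq:boxes} holds. For (ii), the partition $(1^k)$ has one column,
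so the left side of \eqref{eq:boxes} is at most $d\leq m$. When
$r\leq2m$, any subspace of dimension $\min\{m,r\}$ can serve as $S$.

The proof of Theorem~\ref{thm:schur} uses only the matrix $\Omega$ at one
point. Transposing this matrix exchanges $N$ with $N'$ and preserves
every Schur form. This proves the last assertion.
\end{proof}

For a K\"ahler metric, write
$R_{a\bar bj\bar l}=\langle R(\partial_j,\bar\partial_l)\partial_a,
\partial_b\rangle$. This tensor is symmetric in $a,j$ and in $b,l$. The
curvature is strongly negative if
\[
 \sum R_{j\bar ab\bar l}\,\xi_{ja}\overline{\xi_{lb}}<0
\]
for every nonzero complex matrix $\xi$ of rank at most two.

\begin{proof}[Proof of Corollary~\ref{cor:siu}]
Choose coordinates that are orthonormal at the given point. The curvature
matrix of the cotangent bundle is the negative transpose of that of the
tangent bundle. Its Nakano form is therefore
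\[
 N(\tau)=-\frac1{2\pi}\sum R_{b\bar aj\bar l}\,
 \tau_{aj}\overline{\tau_{bl}}
 =-\frac1{2\pi}\sum R_{j\bar ab\bar l}\,
 \xi_{ja}\overline{\xi_{lb}},
 \qquad \xi=\tau^{\mathsf T}.
\]
Thus the cotangent bundle is $2$-positive, and
Theorem~\ref{thm:main}(i) applies. On a K\"ahler fourfold, the
Gauss--Bonnet integrand is the form $c_4(TX)=c_4(T^*X)$.
\end{proof}

We turn to Theorem~\ref{thm:kahler}. Du \cite[Proposition~3.1]{Du}
constructs a linear map $\Lambda:M_9(\C)\to M_9(\C)$ that sends nonzero
positive semidefinite matrices to positive definite ones, and for which
$\det\bigl(\sum_{j,l}\Lambda(E_{jl})\,i\,dz_j\wedge d\bar z_l\bigr)$ is a
negative multiple of $dV_9$. Here $E_{jl}$ are the matrix units. Setting
$c_{aj,bl}=\Lambda(E_{jl})_{ba}$ and using
Lemma~\ref{lem:determinant}, we obtain a Hermitian form $C_0$ on
$\C^9\otimes\C^9$ with
\begin{equation}\label{eq:du}
 C_0(v\otimes u)>0\quad(v,u\neq0),\qquad F(C_0)<0 .
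\end{equation}

K\"ahler curvature tensors on $\C^n$ correspond to real polynomials
$\varphi$ of bidegree $(2,2)$ through
$R_{a\bar bj\bar l}=\partial_a\bar\partial_b\partial_j\bar\partial_l\varphi$.
To such a polynomial we attach the matrix of $(1,1)$-forms and the
quadratic form on Hermitian matrices
\[
 \Theta_{ab}\coloneqq\sum_{j,l}R_{a\bar bj\bar l}\,i\,dz_j\wedge d\bar z_l,
 \qquad
 Q_\varphi(H)\coloneqq\sum R_{a\bar bj\bar l}H_{ab}H_{jl}.
\]
Let $\mathcal P$ be the set of $\varphi$ such that $Q_\varphi(H)>0$ for
every nonzero Hermitian $H$ of rank at most two. It is an open convex
cone, invariant under linear changes of coordinates. It contains
$\|z\|^4$, for which $Q_\varphi(H)=2(\tr H)^2+2\tr H^2$. The sectional
curvature of the real plane spanned by $x+\bar x$ and $y+\bar y$ is a
positive multiple of $Q_\varphi\bigl(i(xy^*-yx^*)\bigr)$. Hence every
tensor in $\mathcal P$ has positive sectional curvature.

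\begin{proposition}\label{prop:tensor}
Let $n\geq19$ and $\lambda=(n-9,1^9)$. There is $\varphi\in\mathcal P$
for which $\delta^\lambda(\Theta)$ is a negative multiple of $dV_n$.
\end{proposition}

\begin{proof}
Put $p=n-9\geq10$ and write $z=(v,u)\in\C^p\oplus\C^9$. Let
$v'=(v_2,\ldots,v_{10})$, and let $v''$ consist of the other coordinates
of $v$. For $\eta\geq0$ and $t>0$, define
\[
 \varphi\coloneqq W_\eta(v,u)+t\bigl(\|v\|^4+\|u\|^4\bigr),
 \qquad
 W_\eta(v,u)\coloneqq C_0(v'\otimes u)+\eta\|v''\|^2\|u\|^2 .
\]
For $a,b\leq p$, we have $\Theta_{ab}=t\,\Theta'_{ab}+\Theta''_{ab}$. Here
$\Theta'_{ab}$ comes from $\|v\|^4$ and involves only $dv,d\bar v$, while
$\Theta''_{ab}$ comes from $W_\eta$ and involves only $du,d\bar u$. The
columns of $\lambda$ have lengths $10,1,\ldots,1$, so
\[
 \delta^\lambda(\Theta)
 =\Theta_{11}^{\,p-1}\wedge\det(\Theta_{ab})_{a,b=1}^{10}.
\]
A nonzero term contains exactly $p$ factors from $\Theta'$ and nine from
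$\Theta''$. Thus $\delta^\lambda(\Theta)=t^pP(\eta)\,dV_n$ for a
polynomial $P$ independent of $t$. When $\eta=0$, the entries of
$\Theta''$ vanish outside rows and columns $2,\ldots,10$. Consequently,
\[
 P(0)\,dV_n=(\Theta'_{11})^p\wedge\det(\Theta''_{ab})_{a,b=2}^{10}.
\]
The form $\Theta'_{11}$ is positive definite on $\C^p$, and the
determinant is $F(C_0)$ times the positive volume form of $\C^9$. By
\eqref{eq:du}, $P(0)<0$. Fix $\eta>0$ with $P(\eta)<0$.

It remains to choose $t$. Write $Q_\varphi=Q_1+tQ_0$, where $Q_1$
corresponds to $W_\eta$. The form $Q_0$ is nonnegative, and it vanishes
exactly on the matrices
\[
 H=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}.
\]
If such an $H$ is nonzero and has rank at most two, then $Z=vu^*$ with
$v,u\neq0$, and $Q_1(H)=2W_\eta(v,u)>0$. The Hermitian matrices of norm
one and rank at most two form a compact set. Hence $Q_1+tQ_0$ is positive
on this set for large $t$, and then $\varphi\in\mathcal P$.
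\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
Take $\varphi$ and $\lambda$ from Proposition~\ref{prop:tensor}. Give
$\C^n$ the inner product
$g_\varepsilon=\operatorname{diag}(\varepsilon^n,\varepsilon^{n-1},
\ldots,\varepsilon)$. The Schur form of the tensor $\varphi$ with respect
to $g_\varepsilon$ is
\[
 (2\pi)^{-n}s_\lambda(\Theta g_\varepsilon^{-1})
 =(2\pi)^{-n}\tr\bigl(\pi_\lambda(\Theta)\,
   \pi_\lambda(g_\varepsilon^{-1})\bigr).
\]
On a vector of weight $\nu$, the operator
$\pi_\lambda(g_\varepsilon^{-1})$ acts by $\varepsilon^{-w(\nu)}$, where
$w(\nu)=\sum_a(n+1-a)\nu_a$. The largest value of $w$ occurs only on the
highest weight line. Therefore
\[
 \lim_{\varepsilon\to0}\varepsilon^{w(\lambda)}
 s_\lambda(\Theta g_\varepsilon^{-1})=\delta^\lambda(\Theta)<0 .
\]
Fix a small $\varepsilon$ and pass to $g_\varepsilon$-orthonormal linear
coordinates. We obtain $\varphi_1\in\mathcal P$ whose Schur form
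$s_\lambda$, for the standard inner product, is negative.

We insert $\varphi_1$ into the Fubini--Study metric with a logarithmic
cutoff. The device is that of \cite[Proposition~3.2]{Du}, applied here to
the K\"ahler potential. Put $\varphi_0=\|z\|^4/2$, so that
$\log(1+\|z\|^2)=\|z\|^2-\varphi_0+O(\|z\|^6)$. Let
$\theta:\mathbb R\to[0,1]$ be smooth, with $\theta=1$ on $(-\infty,-1]$
and $\theta=0$ on $[0,\infty)$. For $L\geq1$ and $0<\rho<1$, set
\[
 \chi\coloneqq\theta\bigl(L^{-1}\log(\|z\|/\rho)\bigr),
 \qquad
 \psi\coloneqq\log(1+\|z\|^2)-\chi\,(\varphi_1-\varphi_0),
\]
with $\chi(0)=1$. For $1\leq j\leq4$, the derivatives of $\chi$ of order
$j$ are $O(L^{-1}\|z\|^{-j})$, uniformly in $L$ and $\rho$. On
$\{\|z\|\leq\rho\}$, the matrix
$g_{a\bar b}=\partial_a\bar\partial_b\psi$ is therefore
$I_n+O(\rho^2)$, and its first derivatives are $O(\rho)$. For small
$\rho$ it defines a K\"ahler metric, whose curvature tensor at $z$
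corresponds to the polynomial
\[
 (1-\chi(z))\,\varphi_0+\chi(z)\,\varphi_1+O(L^{-1})+O(\rho^2).
\]
The segment from $\varphi_0$ to $\varphi_1$ is a compact subset of the
open cone $\mathcal P$. So the sectional curvature is positive on
$\{\|z\|\leq\rho\}$ when $L$ is large and $\rho$ is small. Outside this
ball, $g$ is the Fubini--Study metric, and it extends to $\mathbb P^n$.
At the origin the metric is $I_n$ and the curvature tensor is exactly
$\varphi_1$. Thus $s_\lambda(T\mathbb P^n,g)$ is negative at the origin,
and hence on a neighborhood of it.
\end{proof}

\section{The remaining problem in rank four}\label{sec:four}

Suppose that a Griffiths-positive curvature tensor with $r=n=4$ has
$c_4\leq0$. By Theorem~\ref{thm:main}, each of $N$ and $N'$ must be
nonpositive on some tensor of rank two. Neither can be positive definite
along any hyperplane of the fiber or of its dual, respectively. We do not
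know whether such a tensor exists.

We close by showing that one natural route to a proof cannot succeed. If
the curvature is described by a strictly positive map
$\Phi:M_n(\C)\to M_n(\C)$, its top Chern coefficient is
$\det(\partial_Y)p$, where $p(Y)=\det\Phi(Y)$ and
$\partial_Y=(\partial/\partial y_{jl})$; see \cite[Section~2]{Du}. The
polynomial $p$ satisfies
\begin{equation}\label{eq:stable}
 p(I_n)>0,\qquad
 p(Y)\neq0\quad\text{whenever }
 \operatorname{Im}Y\coloneqq\frac{Y-Y^*}{2i}>0,
\end{equation}
because $\operatorname{Im}\Phi(Y)=\Phi(\operatorname{Im}Y)$. Properties of
this kind underlie the usual inequalities for mixed discriminants. Wan's
proof for $n=3$ also works with the roots of $p$: after normalizing
$\Phi$, it estimates the eigenvalues of $\Phi(\xi\xi^*)$
\cite{Wan2026}. For $n=4$, condition \eqref{eq:stable} does not control
the sign.

\begin{proposition}\label{prop:obstacle}
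For $Y\in M_4(\C)$, let $e_j(Y)$ be the sum of its principal minors of
size $j$. The quartic $p=e_2^2+e_1e_3-4e_4$ is real on Hermitian matrices
and satisfies \eqref{eq:stable}, but $\det(\partial_Y)p=-48$.
\end{proposition}

\begin{proof}
Each $e_j$ is real on Hermitian matrices, and $p(I_4)=48$. Let
$x_1,\ldots,x_4$ be the eigenvalues of $Y$. Denote by $y_1,y_2,y_3$ the
products
\[
 (x_1+x_2)(x_3+x_4),\qquad(x_1+x_3)(x_2+x_4),\qquad(x_1+x_4)(x_2+x_3).
\]
Expansion gives $y_1y_2+y_1y_3+y_2y_3=p(Y)$. Comparing the coefficients
of $t$ in
\[
 \prod_{j<l}(t+x_j+x_l)=\prod_{\nu=1}^3\bigl(t^2+e_1(Y)t+y_\nu\bigr)
\]
shows that, when the sums $x_j+x_l$ are nonzero,
\[
 e_1(Y)\,p(Y)=\prod_{j<l}(x_j+x_l)\;\sum_{j<l}\frac1{x_j+x_l}.
\]
If $\operatorname{Im}Y>0$, all $x_j$ lie in the upper half-plane. The last
sum then has negative imaginary part, so $p(Y)\neq0$.

Consider a product of two principal minors with index sets $I$ and $J$,
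where $|I|+|J|=4$. It shares a monomial with $\det Y$ only if $I$ and $J$
are complementary, and in that case $\det(\partial_Y)$ sends it to
$|I|!\,|J|!$. Hence $\det(\partial_Y)$ sends each of $e_2^2$, $e_1e_3$,
and $e_4$ to $24$. This gives $\det(\partial_Y)p=24+24-96=-48$.
\end{proof}

A proof that $c_4\geq0$ under Griffiths positivity would therefore have
to use more than \eqref{eq:stable}. The proof of
Theorem~\ref{thm:algebraic} does so, through the conditional covariances
of the curvature tensor itself.

\end{document}
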